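\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof of Kitaev's determinant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kitaev suggested, and Thiang proved, that $\det(UVU^{-1}V^{-1})=1$ whenever $U,V$ are invertible and both $(U-1)(V-1)$ and $(V-1)(U-1)$ are trace class. We give a short proof based on the operator $U^{-1}+V^{-1}-1$. It uses no block matrices, no Steinberg relations, no Pincus--Helton--Howe formula and no Lidskii theorem.
\end{abstract}

\section{Introduction}

All operators are bounded and act on a complex Hilbert space, which need not be separable. We write $\det$ for the Fredholm determinant.

\begin{theorem}
Let $U,V$ be invertible operators such that $(U-1)(V-1)$ and $(V-1)(U-1)$ are trace class. Then $UVU^{-1}V^{-1}-1$ is trace class, and
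\[
\det(UVU^{-1}V^{-1})=1 .
\]
\end{theorem}

\paragraph{Previous results.}
Kitaev \cite{Kitaev} obtained the formula at the level of formal power series. Elgart and Fraas \cite{EF} stated the Theorem as a conjecture and proved it when $(U^*-1)(V-1)$ and $(V-1)(U^*-1)$ are also trace class.

The full Theorem is due to Thiang \cite[Theorem 1.1]{Thiang}, whose proof is the only previous one known to us. He writes the commutator as a product of sixteen elementary $3\times3$ operator matrices. A long computation with the Steinberg relations reduces this to a commutator of two elementary matrices. Its determinant is then evaluated by the Pincus--Helton--Howe formula and the following corollary of Lidskii's theorem:
\begin{equation}\label{eq:trace}
\Tr(XY)=\Tr(YX)\quad\text{if $XY$ and $YX$ are trace class.}
\end{equation}

\paragraph{What is new.}
Our contribution is a simpler proof of the same Theorem. The one-line identity \eqref{eq:key} below, together with continuity in a scalar parameter, replaces both the matrix computation and the Pincus--Helton--Howe formula. In place of \eqref{eq:trace} we use its determinant form, the classical Sylvester (or Weinstein--Aronszajn) identity.

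\begin{lemma}
If $AB$ and $BA$ are trace class, then $\det(1-AB)=\det(1-BA)$.
\end{lemma}

The Lemma is often deduced from Lidskii's theorem, as in \cite[\S3.1]{DG}. We prove it directly in Section~\ref{sec:lemma}.

\paragraph{What is assumed.}
We use only the following basic properties of the determinant; see \cite[Ch.~IV]{GK} or \cite[Ch.~3]{Simon}. Here $K,L$ are trace class and $T$ is bounded.
\begin{itemize}
\item[(D1)] The map $K\mapsto\det(1+K)$ is continuous in trace norm. The function $t\mapsto\det(1+tK)$ is entire and equals $1$ at $t=0$.
\item[(D2)] $\det\big((1+K)(1+L)\big)=\det(1+K)\det(1+L)$.
\item[(D3)] $\det(1+TK)=\det(1+KT)$. In particular, $\det$ is invariant under conjugation by invertible operators.
\end{itemize}
Property (D1) comes from the defining series $\det(1+tK)=\sum_{k\ge0}t^k\Tr\Lambda^kK$. Properties (D2) and (D3) follow from the matrix case by approximating $K$ and $L$ by finite rank operators.

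\section{Proof of the Theorem}\label{sec:proof}

Put
\[
A=U-1,\qquad B=V-1,\qquad C=UVU^{-1}V^{-1}.
\]
By hypothesis $AB$ and $BA$ are trace class, and hence so is
\[
C-1=(AB-BA)U^{-1}V^{-1}.
\]

\paragraph{Step 1: an identity.}
Let $W=U^{-1}+V^{-1}-1$. Then
\[
UWV=U+V-UV=1-AB,\qquad VWU=U+V-VU=1-BA .
\]
Since $UV=CVU$, we get
\begin{equation}\label{eq:key}
U(1-BA)U^{-1}=UVW=C\cdot VUW=C\cdot V(1-AB)V^{-1}.
\end{equation}
Taking determinants and using (D2) and (D3),
\begin{equation}\label{eq:det}
\det(1-BA)=\det C\cdot\det(1-AB).
\end{equation}
By the Lemma, $\det C=1$ whenever $\det(1-AB)\neq0$.

\paragraph{Step 2: continuity.}
For $t$ near $1$, the operator $V_t=1+tB$ is invertible, so Step 1 applies to the pair $U,V_t$, with $tB$ in place of $B$. By (D1), the function $t\mapsto\det(1-tAB)$ is entire and not identically zero, so its zeros are isolated. Therefore
\[
C_t:=UV_tU^{-1}V_t^{-1}=1+t(AB-BA)U^{-1}V_t^{-1}
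\]
has determinant $1$ for all $t\neq1$ sufficiently close to $1$. As $t\to1$, we have $V_t^{-1}\to V^{-1}$ in operator norm, so $C_t-C\to0$ in trace norm. By (D1), $\det C=1$. \qed

\section{Proof of the Lemma}\label{sec:lemma}

If $A$ were invertible, then $AB$ and $BA$ would be conjugate. In general we use the regularized inverses
\[
R_n=(A^*A+\tfrac1n)^{-1}A^*=A^*(AA^*+\tfrac1n)^{-1},\qquad n\ge1 .
\]
Apply (D3) twice, first to move $A$ past the trace class operator $R_nAB$, and then to move $R_nA$ past the trace class operator $BA$:
\begin{equation}\label{eq:reg}
\det(1-AR_n\,AB)=\det(1-R_nABA)=\det(1-BA\,R_nA).
\end{equation}
By the spectral theorem, the self-adjoint contractions
\[
AR_n=AA^*(AA^*+\tfrac1n)^{-1},\qquad R_nA=(A^*A+\tfrac1n)^{-1}A^*A
\]
converge strongly to the orthogonal projections $P$ onto $\overline{\operatorname{ran}A}$ and $Q$ onto $(\ker A)^\perp$, respectively. Hence, for every trace class $K$,
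\[
AR_nK\to PK\quad\text{and}\quad KR_nA\to KQ\qquad\text{in trace norm.}
\]
Indeed, this is immediate for $K$ of rank one. It extends to all $K$ because finite rank operators are dense in the trace class and $\|AR_n\|,\|R_nA\|\le1$.

Since $PAB=AB$ and $BAQ=BA$, letting $n\to\infty$ in \eqref{eq:reg} and using (D1) gives $\det(1-AB)=\det(1-BA)$. \qed

\section{Remarks}

\begin{enumerate}
\item Both \cite{EF} and \cite{Thiang} take \eqref{eq:trace} as known. If we do the same, Section~\ref{sec:lemma} can be replaced by one sentence: apply \eqref{eq:trace} to $X=\Lambda^kA$ and $Y=\Lambda^kB$ in each term of the series defining the determinant. Section~\ref{sec:proof} is then the entire proof.

\item Step 2 is needed because $\det(1-AB)$ can vanish, for example when $A=B$ is a rank one projection. It uses the invertibility of $V_t$ only near $t=1$, and requires no path of invertible operators from $V$ to $1$.

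\item Relations between commutators of units and elements $(1-ab)(1-ba)^{-1}$ are familiar from computations of $K_1$ of rings (see, for example, \cite{MM}). We claim no priority for \eqref{eq:key} as a ring identity; the new point is its use to prove the Theorem. The passage from strong to trace norm convergence in Section~\ref{sec:lemma} is a standard device, which also appears in \cite{EF}.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{DG}
P.~A. Deift and F.~Gesztesy, \emph{Applications of a commutation formula II}, arXiv:2609.27151 (2026).

\bibitem{EF}
A.~Elgart and M.~Fraas, \emph{On Kitaev's determinant formula}, Algebra i Analiz \textbf{35} (2023), no.~1, 184--191; arXiv:2110.00599.

\bibitem{GK}
I.~C. Gohberg and M.~G. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Transl. Math. Monographs 18, Amer. Math. Soc., 1969.

\bibitem{Kitaev}
A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics \textbf{321} (2006), 2--111; arXiv:cond-mat/0506438.

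\bibitem{MM}
P.~Menal and J.~Moncasi, \emph{$K_1$ of von Neumann regular rings}, J. Pure Appl. Algebra \textbf{33} (1984), 295--312.

\bibitem{Simon}
B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Math. Surveys and Monographs 120, Amer. Math. Soc., 2005.

\bibitem{Thiang}
G.~C. Thiang, \emph{Proof of Kitaev determinant trivialization conjecture}, arXiv:2512.12321 (2025).

\end{thebibliography}

\end{document}
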